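\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=2.5cm]{geometry}

\begin{document}

\title{\boldmath Implications of an inclusive sum rule for the charm loop in $b\to s\ell^+\ell^-$}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Data on $b\to s\mu^+\mu^-$ prefer a shift of the Wilson coefficient $C_9$ by about $-1$. Fits to exclusive decays cannot distinguish this from a charm loop with the same dependence on $q^2$ and helicity. We bound such a charm loop from above. After its perturbative part is subtracted, the squared exclusive amplitude is one positive term in an inclusive sum that starts at $O(\alpha_s)$ and $O(\Lambda^4/m_c^4)$. We calculate both terms for each photon helicity. At $q^2=1.2$ and $3.5$~GeV$^2$, the hadronic shift of $C_9$ is at most $0.33$ in $B\to K$ and in longitudinal $B\to K^*$, and at most $0.23$ if it is common to the two. Rescattering and anomalous thresholds are included. A common shift of the observed size would need an inclusive sum about 16 times larger than calculated. The inequality is exact, while the numbers rely on the leading terms of the heavy quark expansion.
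\end{abstract}

\section{Introduction}

In 2015, Altmannshofer and Straub found that a global fit to $b\to s\mu^+\mu^-$ data prefers $C_9^\text{NP}=-1.07$ to the Standard Model (SM) by $3.7\sigma$~\cite{AS}. They left open whether the cause is new physics (NP) or a large charm loop, and proposed the $q^2$ dependence of the shift as a test. The tension has persisted:
\begin{itemize}
\item the LHCb analysis of $B^0\to K^{*0}\mu^+\mu^-$ with 8.4~fb$^{-1}$ gives a shift of $-0.93^{+0.18}_{-0.16}$~\cite{LHCb25};
\item the $B^+\to K^+\mu^+\mu^-$ rate at low $q^2$~\cite{LHCb14} is $4.2\sigma$ below the prediction based on lattice form factors~\cite{HPQCD}.
\end{itemize}
The shift shows no significant dependence on $q^2$ or helicity~\cite{BIMT,BIT}. However, no test of this kind can exclude a hadronic effect that is itself nearly constant.

Light-cone sum rules give a small soft-gluon contribution, which is continued to the physical region using analyticity and a dispersive bound~\cite{KMPW,GvDV,GRvDV}. It has been objected that this could miss $D_s^{(*)}D^{(*)}$ rescattering~\cite{Ciuchini}, and the associated anomalous thresholds are under study~\cite{MHK,GG,HKM}. A hadronic model of rescattering gives about $5\%$ of $C_9$, rising to $20\%$ with tuning~\cite{IPT}. Lattice calculations are exploratory~\cite{Frezzotti}. Recent analyses therefore still allow a hadronic shift of order one. They either fit it to the data~\cite{ACS} or propose to test it with measurements of the inclusive rate~\cite{ACLM}.

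The aim of this paper is to bound the shift directly at physical $q^2$, with no hadronic model, no analytic continuation and no inclusive measurement. Bounding one exclusive channel by an inclusive sum is a known method for local form factors~\cite{BSUV,BR}. The closest work on the charm loop is ref.~\cite{GGLP}, which calculated the inclusive rate for right-handed photons in $b\to s\gamma g$ and gave a dimensional estimate for the exclusive amplitude. The new step here is to apply positivity to the \emph{difference} between the non-local operator and its perturbative approximation. The leading term of the inclusive sum then cancels, which makes the bound strong enough to matter. We use the known one-gluon amplitude~\cite{AAGW2} and its soft limit~\cite{Voloshin,BIR}. We do not perform a new global fit.

\section{Model-independent analysis}

\subsection{Methodology}

The part of the $\bar B\to X\ell^+\ell^-$ amplitude with a vector lepton current is proportional to $\langle X|C_9J_9^\mu+C_7J_7^\mu+K^\mu|\bar B\rangle$, where
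\begin{align}
J_9^\mu&=\bar s\gamma^\mu P_Lb\,,\qquad
J_7^\mu=-\frac{2im_b}{q^2}\,q_\nu\,\bar s\sigma^{\mu\nu}P_Rb\,,\\
K^\mu&=-\frac{16\pi^2 i}{q^2}\int d^4x\,e^{iq\cdot x}\,T\{j^\mu_\text{em}(x),(C_1O_1+C_2O_2)(0)\}\,.
\end{align}
Here $O_1=(\bar s_L\gamma_\mu T^ac_L)(\bar c_L\gamma^\mu T^ab_L)$, and $O_2$ is the same operator without the colour matrices. The contributions of the penguin and chromomagnetic operators have small coefficients and are not our subject. Define the remainder
\begin{equation}
R^\mu=K^\mu-c_9(q^2)J_9^\mu-c_7(q^2)J_7^\mu\,.
\end{equation}
The functions $c_{7,9}$ are fixed by requiring the on-shell $b\to s\gamma^*$ matrix element of $R^\mu$ to vanish in perturbation theory. They are the usual contributions of $O_{1,2}$ to $C_{7,9}^\text{eff}$ and are known to two loops~\cite{AAGW1,AGV}. Everything else belongs to $R^\mu$, including soft gluons, spectator scattering and any hadronic rescattering that $c_{7,9}$ do not describe.

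Let $\varepsilon_\lambda$ be the polarization vector of the virtual photon with helicity $\lambda$ in the $B$ rest frame. The hadronic shifts of $C_9$ are the complex functions of $q^2$
\begin{equation}
\delta_i=\frac{\langle i|\varepsilon^*_\lambda\cdot R|\bar B\rangle}{\langle i|\varepsilon^*_\lambda\cdot J_9|\bar B\rangle}\,,\qquad i=K,\,0,\,-\,,
\end{equation}
where $0$ and $-$ label the helicity of the $\bar K^*$, which we treat as narrow. We define $\delta_+$ in the same way, but with the $\lambda=-$ amplitude in the denominator.

Now consider, at fixed $q^2$, the inclusive sum
\begin{equation}
W_\lambda=\frac{16\pi q^2}{M_Bm_b^3}\sum_X\int d\Phi\;\omega^N\,
\big|\langle X|\varepsilon_\lambda^*\cdot R|\bar B\rangle\big|^2\,,\qquad
\omega=\frac{4|\vec q\,|^2}{m_b^2}\,.
\label{eq:W}
\end{equation}
Here $d\Phi$ is the invariant phase space of $X$ and a particle of mass $\sqrt{q^2}$. As in predictions for $\bar B\to X_s\ell^+\ell^-$, the sum runs over charmless states and omits cascade decays of narrow charmonia~\cite{Huber}. The weight $\omega^N$ is a polynomial in the photon energy that favours light $X$. We use $N=1$ and $N=3$. The normalization is such that $J_9$ in place of $R$ gives $(1-\hat s)^{2+2N}$ for $\lambda=0$ at tree level, with $\hat s=q^2/m_b^2$.

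Every term in eq.~\eqref{eq:W} is non-negative. Keeping only $X=\bar K,\bar K^*$, for which $\int d\Phi=|\vec q\,|/(4\pi M_B)$, gives
\begin{equation}
\boxed{\;F_K|\delta_K|^2+F_0|\delta_0|^2\le W_0\,,\qquad F_-|\delta_\pm|^2\le W_\pm\;}
\label{eq:bound}
\end{equation}
with $F_i=\omega^N|\vec q\,|\,q^2H_i^2/(M_B^2m_b^3)$. The $H_i$ are the helicity amplitudes of $2J_9$, given in terms of the standard local form factors by
\begin{equation}
H_K=\frac{2M_B|\vec q\,|f_+}{\sqrt{q^2}}\,,\quad
H_0=\frac{8M_Bm_{K^*}A_{12}}{\sqrt{q^2}}\,,\quad
H_-=(M_B+m_{K^*})A_1+\frac{2M_B|\vec q\,|V}{M_B+m_{K^*}}\,.
\end{equation}
Equation~\eqref{eq:bound} uses only positivity. It holds whatever the phases and singularities of the exclusive amplitudes may be.

We evaluate $W_\lambda$ in the heavy quark expansion. The two-body term vanishes by construction, so an additional gluon is needed. The leading contributions are the emission of a hard gluon, of order $\alpha_s$, and the coupling to the soft gluon field in the $B$ meson, of order $\Lambda^4/m_c^4$:
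\begin{equation}
W_\lambda=W_\lambda^\text{hard}+W_\lambda^\text{soft}+\dots
\end{equation}

\subsection{Hard gluon emission}

In this subsection $m_b=1$ and $m_s=0$. Let $r$ and $\eta$ be the momentum and polarization of the gluon, and set
\begin{equation}
z=m_c^2\,,\quad w=(q+r)^2\,,\quad \bar w=1-w\,,\quad u=w-\hat s\,,\quad \bar C=C_2-C_1/6\,.
\end{equation}
Gluon emission from the $b$ or $s$ line cancels between $K^\mu$ and $c_9J_9^\mu$. The charm loop with only an on-shell gluon attached vanishes. What remains is the charm triangle, given in eqs.~(18)--(20) of ref.~\cite{AAGW2}. In the gauge $q\cdot\eta=0$ and up to a phase,
\begin{align}
\langle sg|\varepsilon\cdot R|b\rangle&=\frac{2g_s\bar C}{3\hat s}\;\bar u_s\gamma_\rho P_LT^au_b\;A^\rho\,,\\
A^\rho&=\epsilon^{\rho\mu\nu\sigma}\Big[\varepsilon_\mu\eta_\nu\Big(a\,(r-q)+\frac{2\hat s}{u}(a+d)\,r\Big)_\sigma-\frac{2a}{u}(r\cdot\varepsilon)\,\eta_\mu r_\nu q_\sigma\Big].
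\end{align}
In the notation of that paper, $a=\bar\Delta i_{23}$ and $a+d=\bar\Delta i_{27}$. It is convenient to trade $a$ for $\mathcal P=wa+\hat sd$. Equations~(28)--(31) of ref.~\cite{AAGW2} then become
\begin{equation}
\mathcal P=2z\,[D(w)-D(\hat s)]\,,\qquad u\,d=2w\,[g(w)-g(\hat s)]-\mathcal P\,,
\end{equation}
where
\begin{equation}
D(y)=4\varphi^2-\frac yz\,,\qquad g(y)=2-2\varphi\cot\varphi\,,\qquad \varphi=\arcsin\sqrt{\frac{y}{4z}}\,.
\end{equation}
Above the $c\bar c$ threshold, $\varphi=\pi/2+i\,\text{arccosh}\sqrt{y/4z}$.

Define a unit vector $e$, orthogonal to $q$ and $r$, by $\epsilon^{\rho\mu\nu\sigma}\eta_\nu r_\sigma=r^\rho e^\mu-e^\rho r^\mu$. Evaluating $A^\rho$ separately for $\varepsilon$ orthogonal to the $(q,r)$ plane and for $\varepsilon$ in that plane, one finds
\begin{equation}
A^\rho=a\,(e\cdot\varepsilon)(q+r)^\rho+\frac{2\hat s}{u}\,d\,\big[(e\cdot\varepsilon)\,r^\rho-(r\cdot\varepsilon)\,e^\rho\big].
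\label{eq:A}
\end{equation}

Go to the rest frame of $q+r$. Take the gluon along the third axis and the $s$ quark in the 1--3 plane, at polar angle $\theta$ with $\cos\theta=1-2x$. With $\alpha=e\cdot\varepsilon$ and $\beta=2\hat s\,(r\cdot\varepsilon)/u$, eq.~\eqref{eq:A} reads
\begin{equation}
A^0=\frac{\alpha\mathcal P}{\sqrt w}\,,\qquad
\vec A=d\,\Big(\frac{\alpha\hat s}{\sqrt w}\,\vec e_3-\beta\,\vec e\,\Big).
\label{eq:comp}
\end{equation}
In this frame the $b$ and $s$ quarks have the same three-momentum, of magnitude $\bar w/(2\sqrt w)$. The squared quark current, averaged over the $b$ spin, is therefore
\begin{equation}
\overline{|\bar u_s\gamma_\rho P_Lu_b\,A^\rho|^2}=\frac{\bar w}{2w}\Big(|A^0-A_\parallel|^2+2w|A_c|^2\Big).
\label{eq:S}
\end{equation}
Here $A_\parallel$ is the component along the $s$ quark, and $A_c$ is the circular component about that direction selected by $P_L$. The two terms correspond to the two spin states of the $b$ quark.

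We need the photon helicity in the $b$ rest frame. The vector $\varepsilon_0$ is the normalized projection of $p_b$ orthogonal to $q$. In terms of $e_L=(q-2\hat sr/u)/\sqrt{\hat s}$, which has $\alpha=0$ and $\beta=\sqrt{\hat s}$, this gives
\begin{equation}
\varepsilon_0=\sin\chi\,e_1-\cos\chi\,e_L\,,\qquad
\varepsilon_\pm=(\cos\chi\,e_1+\sin\chi\,e_L\pm ie_2)/\sqrt2\,,
\end{equation}
with
\begin{gather}
\sin\chi=\bar w\sin\theta\sqrt{\frac{\hat s}{w\omega}}\,,\qquad
\cos\chi=\frac{u(1+w)+(w+\hat s)\bar w\cos\theta}{2w\sqrt\omega}\,,\\
\omega=\Big(1+\hat s-\frac{xu\bar w}{w}\Big)^2-4\hat s\,.
\end{gather}
Insert these vectors into eqs.~\eqref{eq:comp} and~\eqref{eq:S} and sum over $e=e_1,e_2$. With $Y=(\mathcal P-\hat sd\cos\theta)/\sqrt w$, the bracket in eq.~\eqref{eq:S} becomes
\begin{align}
\sigma_0={}&\big|Y\sin\chi+\sqrt{\hat s}\,d\sin\theta\cos\chi\big|^2\nonumber\\
&+\hat s|d|^2\Big[\big(\sqrt{\hat s}\sin\theta\sin\chi+\sqrt w\cos\theta\cos\chi\big)^2+w\cos^2\chi\Big],\\
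\sigma_T={}&\tfrac12|Y|^2+\tfrac12\big|Y\cos\chi-\sqrt{\hat s}\,d\sin\theta\sin\chi\big|^2\nonumber\\
&+\tfrac12\hat s|d|^2\Big[\big(\sqrt{\hat s}\sin\theta\cos\chi-\sqrt w\cos\theta\sin\chi\big)^2+\big(\sqrt{\hat s}\sin\theta\pm\sqrt w\sin\chi\big)^2\Big].
\end{align}
The two signs in $\sigma_T$ belong to the two transverse helicities. We use the upper sign for both, since it gives the larger value.

The three-body phase space is $d\Phi=u\bar w\,dw\,dx/(128\pi^3w)$, so that
\begin{equation}
W_\lambda^\text{hard}=\frac{\alpha_s}{4\pi}\,C_F\bar C^2\,I_\lambda\,,\qquad
I_\lambda=\frac{4}{9\hat s}\int_{\hat s}^1dw\,\frac{u\bar w^2}{w^2}\int_0^1dx\;\omega^N\sigma_\lambda\,.
\label{eq:I}
\end{equation}
The integral has no soft or collinear singularity. It includes the region $w>4z$, where an on-shell $c\bar c$ pair annihilates into $\gamma^*g$.

As a check, the three helicities add up to
\begin{equation}
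\sigma_\text{tot}=2|Y|^2+\hat s|d|^2\big[(1+2\hat s)\sin^2\theta+w(1+\cos^2\theta)\big].
\end{equation}
For $N=0$, integration over $x$ gives the $w$ integrand
\begin{equation}
\frac{8}{27}\,\frac{u\bar w^2}{\hat sw^3}\Big[3|\mathcal P|^2+\hat s(w+\hat s)(1+2w)|d|^2\Big].
\end{equation}
Expanded in $\bar\Delta i_{23}$ and $\bar\Delta i_{27}$, this is exactly the function $\tau_{22}$ in eq.~(23) of ref.~\cite{AAGW2}, including its normalization.

\subsection{Soft gluons}

For $r\to0$, both $a$ and $d$ approach $u\,g'(\hat s)$. Equation~\eqref{eq:A} then describes the local operator of refs.~\cite{Voloshin,BIR},
\begin{equation}
\varepsilon\cdot R\to k\;\bar s\gamma_\rho P_L\Big(\delta^\rho_\mu+\frac{q^\rho q_\mu}{q^2}\Big)\tilde G^{\mu\nu}\varepsilon_\nu\,b\,,\qquad
k=\frac{\bar C}{3m_c^2\sin^2\varphi}\Big(\frac{2\varphi}{\sin2\varphi}-1\Big).
\end{equation}
Here $\sin^2\varphi=q^2/4m_c^2$, and $\tilde G$ is the dual field strength including $g_s$. We need the square of this operator. Its expectation value involves the chromomagnetic and chromoelectric fields at the $b$ quark,
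\begin{equation}
\langle B^2\rangle=\frac{\langle\bar B|h^\dagger\vec B^2h|\bar B\rangle}{2M_B}\,,\qquad
\langle E^2\rangle=\frac{\langle\bar B|h^\dagger\vec E^2h|\bar B\rangle}{2M_B}\,,
\end{equation}
where $h=(h_\uparrow,h_\downarrow)$ is the static $b$ field.

The kinematics are now two-body, so eq.~\eqref{eq:S} applies with $w=\hat s$. Take the $s$ quark along the third axis. The $s$ quark is then produced from the combination $(A^0-A_\parallel)h_\downarrow+\sqrt{2\hat s}\,A_ch_\uparrow$. The boost from the photon frame to the $B$ frame has $\gamma=(1+\hat s)/(2\sqrt{\hat s})$. Up to phases of the individual terms, this combination is $k\Psi_\lambda$ with
\begin{align}
\Psi_0&=2B_3\,h_\downarrow+\frac{(1-\hat s)B_c+(1+\hat s)E_c}{\sqrt2}\,h_\uparrow\,,\\
\Psi_-&=\frac{(1+3\hat s)B_c+(1-3\hat s)E_c}{2\sqrt{\hat s}}\,h_\downarrow+\sqrt{2\hat s}\,E_3\,h_\uparrow\,.
\end{align}
The subscript $c$ denotes one of the circular components, such as $(B_1\pm iB_2)/\sqrt2$. The expression for $\Psi_+$ has the opposite circular component to $\Psi_-$ and lacks the last term. The current $J_9$ corresponds to $\Psi_0=h_\downarrow$, whose squared norm in the $B$ meson is $1/2$. Hence
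\begin{equation}
W_\lambda^\text{soft}=2(1-\hat s)^{2+2N}k^2\|\Psi_\lambda\|^2\,.
\end{equation}

Three facts bound these norms.
\begin{enumerate}
\item By parity, electric and magnetic terms do not interfere.
\item By rotational invariance, $\|B_3h_\alpha\|^2=\langle B^2\rangle/6$ for either spin $\alpha$.
\item The squared norms for the two circular components add up to $\langle B^2\rangle/3$, so $\|B_ch_\alpha\|^2\le\langle B^2\rangle/3$.
\end{enumerate}
The last two hold equally for $\vec E$. For $\hat s<1/3$, the triangle inequality gives
\begin{align}
W_0^\text{soft}&\le(1-\hat s)^{2+2N}\,\frac{k^2}{3}\Big[(3-\hat s)^2\langle B^2\rangle+(1+\hat s)^2\langle E^2\rangle\Big],\label{eq:s0}\\
W_\pm^\text{soft}&\le(1-\hat s)^{2+2N}\,\frac{k^2}{6\hat s}\Big[(1+3\hat s)^2\langle B^2\rangle+(1-\hat s)^2\langle E^2\rangle\Big].\label{eq:sT}
\end{align}
The factors $3-\hat s$ and $1+3\hat s$ also govern the interference of $R$ with $J_9$ and $J_7$. Summed over helicities they give $2(2+\hat s)$ and $(1+6\hat s-\hat s^2)/\hat s$, which are the structures of the known $1/m_c^2$ correction to the inclusive rate~\cite{BIR}.

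Saturation by the lowest states~\cite{MTU} gives $\langle B^2\rangle\approx\mu_G^4/3\approx0.04$~GeV$^4$. With an excitation energy $\bar\epsilon\approx0.4$~GeV, it also gives $\langle E^2\rangle\approx\bar\epsilon^2\mu_\pi^2\approx0.07$~GeV$^4$. Higher states add to both, so we use $\langle B^2\rangle=\langle E^2\rangle=0.1$~GeV$^4$. This choice is an estimate.

\subsection{\boldmath Implications for $C_9$}

We take $m_b=4.8$~GeV and $z=1/12$, i.e.\ $m_c/m_b=0.29$. At $\mu=4.2$~GeV we use $\alpha_s=0.225$, $C_1=-0.294$ and $C_2=1.017$. The prefactor of $I_\lambda$ in eq.~\eqref{eq:I} is then $0.0271$.

The integrals were evaluated by hand with Gauss--Legendre rules on $[0,1]$, using three nodes in $x$. In $w$, we used three nodes in $\xi$ for $w=4z-(4z-\hat s)\xi^2$ and four for $w=4z+(1-4z)\xi^2$. These substitutions remove the square root at threshold. Table~\ref{tab:nodes} shows the individual terms for $\hat s=0.15$.

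\begin{table}[tb]
\centering\small
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{cccccccc}
\hline
&&&&\multicolumn{2}{c}{$N=1$}&\multicolumn{2}{c}{$N=3$}\\
$w$&weight&$\mathcal P$&$d$&$I_0$&$I_\text{tot}$&$I_0$&$I_\text{tot}$\\
\hline
0.1890&0.0904&$0.046$&$0.132$&0.0009&0.0026&0.0003&0.0007\\
0.2875&0.0815&$0.310$&$0.567$&0.0193&0.0478&0.0034&0.0100\\
0.3310&0.0115&$0.752$&$0.880$&0.0089&0.0278&0.0014&0.0062\\
0.3365&0.0161&$0.905+0.205i$&$0.946+0.007i$&0.0170&0.0573&0.0026&0.0130\\
0.4059&0.1435&$0.637+0.945i$&$1.458+0.522i$&0.1328&0.4928&0.0220&0.1110\\
0.6326&0.2913&$-0.155+1.767i$&$1.541+2.003i$&0.1308&0.6617&0.0311&0.1595\\
0.9106&0.2158&$-1.026+2.279i$&$1.093+2.993i$&0.0090&0.0505&0.0037&0.0206\\
\hline
sum&&&&0.319&1.341&0.0646&0.321\\
\hline
\end{tabular}
\caption{Contributions to eq.~\eqref{eq:I} at $\hat s=0.15$. The two transverse helicities add up to $I_\text{tot}-I_0$. They differ by $0.013$ for $N=1$ and by $0.003$ for $N=3$.}
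\label{tab:nodes}
\end{table}

For the local form factors we use rounded values representative of lattice QCD for $B\to K$~\cite{HPQCDff} and of light-cone sum rules for $B\to K^*$~\cite{BSZ}. At $\hat s=0.05,\,0.15,\,0.25$ these are
\begin{equation}
\begin{aligned}
f_+&=0.35,\ 0.40,\ 0.47\,,&\qquad A_{12}&=0.26,\ 0.27,\ 0.28\,,\\
A_1&=0.28,\ 0.29,\ 0.31\,,&\qquad V&=0.36,\ 0.42,\ 0.48\,.
\end{aligned}
\end{equation}
Each bound scales inversely with the corresponding form factor. The results are collected in table~\ref{tab:bounds}. For $N=3$, at both $q^2=1.2$ and $3.5$~GeV$^2$, we find
\begin{equation}
|\delta_K|\le0.32\,,\qquad|\delta_0|\le0.33\,,\qquad
|\delta|\le0.23\quad\text{if }\ \delta_K=\delta_0=\delta\,.
\label{eq:main}
\end{equation}
The transverse bound is weaker, especially near the photon pole. Its value at $1.2$~GeV$^2$ corresponds to a shift of about $0.05$ in $C_7$ or $C_7'$.

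\begin{table}[tb]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{lcccccc}
\hline
&\multicolumn{3}{c}{$N=1$}&\multicolumn{3}{c}{$N=3$}\\
$q^2$ [GeV$^2$]&1.15&3.46&5.76&1.15&3.46&5.76\\
\hline
$I_0$&0.586&0.319&0.163&0.183&0.0646&0.0216\\
$I_T$&3.30&0.518&0.143&1.33&0.129&0.0197\\
\hline
$10^3\,W_0^\text{hard}$&15.9&8.65&4.42&4.96&1.75&0.58\\
$10^3\,W_0^\text{soft}$&5.25&6.35&11.8&4.27&3.32&3.73\\
$10^3\,W_\pm^\text{hard}$&89.5&14.0&3.87&36.0&3.51&0.53\\
$10^3\,W_\pm^\text{soft}$&11.9&6.33&9.37&9.70&3.31&2.96\\
\hline
$10^3\,F_K$&75.9&62.2&51.3&90.1&50.9&27.8\\
$10^3\,F_0$&79.3&63.3&48.5&85.9&45.9&22.3\\
$10^3\,F_-$&10.0&24.2&31.4&10.8&17.5&14.5\\
\hline
$|\delta_K|\le$&0.53&0.49&(0.56)&0.32&0.32&(0.39)\\
$|\delta_0|\le$&0.52&0.49&(0.58)&0.33&0.33&(0.44)\\
$|\delta_\pm|\le$&3.2&0.92&(0.65)&2.1&0.62&(0.49)\\
common $|\delta|\le$&0.37&0.35&(0.40)&0.23&0.23&(0.29)\\
\hline
\end{tabular}
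\caption{Ingredients of eq.~\eqref{eq:bound} and the resulting bounds on the hadronic shift of $C_9$. The soft terms are the upper limits \eqref{eq:s0} and \eqref{eq:sT}. Values in parentheses are close to the charm threshold and only indicative.}
\label{tab:bounds}
\end{table}

These numbers are leading-order results. If the true $W_\lambda$ is $\kappa$ times the calculated one, the bounds are multiplied by $\sqrt\kappa$. The following effects enter $\kappa$.
\begin{itemize}
\item The $O(\alpha_s^2)$ terms have not been calculated. Taking $\alpha_s=0.30$ would raise the hard term by a third.
\item The hard term depends noticeably on $m_c$. Raising it by $0.13$~GeV, to $z=0.1$, lowers $I_0$ at $\hat s=0.05$ from $0.586$ to $0.382$ for $N=1$, and from $0.183$ to $0.125$ for $N=3$. A lighter charm quark raises it.
\item Corrections from the motion of the $b$ quark grow like $N^2\mu_\pi^2/m_b^2$. This is why we stop at $N=3$.
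\item The soft term has corrections in $m_b\Lambda/(4m_c^2-q^2)$, known as resolved-photon contributions~\cite{BHT}. This expansion fails near $6$~GeV$^2$, so we base no firm conclusion on the highest $q^2$ point.
\item We assume quark--hadron duality for the sum~\eqref{eq:W}. The expansion is the one used for $\bar B\to X_s\ell^+\ell^-$, but here it must hold, within a factor of a few, for a small part of the rate. It fails near narrow resonances~\cite{BBNS}. Because of the nearby $\phi$, the lowest point should be read as an average over a bin of about $1$~GeV$^2$.
\end{itemize}
We regard $\kappa$ up to about 3 as plausible, although this is a judgement and not a derived limit. It would relax the three numbers in eq.~\eqref{eq:main} to $0.55$, $0.57$ and $0.40$. The perturbative error on $c_{7,9}$ is separate. It is the usual scale uncertainty of $C_{7,9}^\text{eff}$ and is not covered by the bound.

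\subsection{New physics vs.\ the charm loop}

We can now compare the allowed hadronic effects with those needed to explain the data.
\begin{enumerate}
\item \emph{A universal shift.} This is the case that evades tests of the $q^2$ and helicity dependence, and it is the case in which eq.~\eqref{eq:bound} is strongest. A shift of $-0.93$ requires $\kappa\ge(0.93/0.23)^2\approx16$. Even the more cautious choice $N=1$ requires $\kappa\gtrsim6$. In particular, such a shift cannot affect the exclusive modes alone, the possibility tested in ref.~\cite{ACLM}. It would contribute to the inclusive sum $W_0$ and exceed its calculated value by these factors.

\item \emph{A helicity-dependent shift.} Reference~\cite{AS} observed that a charm loop explaining the data must shift both the longitudinal and the negative-helicity amplitude. A longitudinal shift of $-1$, as considered in ref.~\cite{ACS}, requires $\kappa\gtrsim9$ whatever happens in the other amplitudes.

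\item \emph{Tuned rescattering.} The bound on $\delta_K$ is $8\%$ of $C_9$. It admits the natural estimate of ref.~\cite{IPT}, but an effect of $20\%$ in this range of $q^2$ requires $\kappa\gtrsim6$.

\item \emph{The $B\to K\mu^+\mu^-$ rate.} For massless leptons, the rate is proportional to $|C_V+\delta_K|^2+C_{10}^2$, where $C_V$ collects the remaining vector-current terms. We have $|C_V+\delta_K|^2\ge|C_V|^2-2|C_V||\delta_K|$ and $2|C_VC_{10}|\le|C_V|^2+C_{10}^2$. Therefore
\begin{equation}
\frac{d\Gamma/dq^2}{(d\Gamma/dq^2)_{\delta_K=0}}\ge1-\frac{|\delta_K|}{|C_{10}|}\,.
\end{equation}
With $|C_{10}|=4.19$, eq.~\eqref{eq:main} allows the charm loop to lower the rate by at most $8\%$. The measured branching ratio in $[1.1,6]$~GeV$^2$ is $(1.186\pm0.068)\times10^{-7}$~\cite{LHCb14}. This is $38\%$ below the prediction $(1.91\pm0.16)\times10^{-7}$~\cite{HPQCD}.

As an illustration, take $|\delta_K|\le0.4$ over the whole bin. The prediction then falls no lower than $(1.73\pm0.14)\times10^{-7}$, which leaves $3.4\sigma$. The lower, isospin-averaged prediction of ref.~\cite{ACLM} leaves $2.7\sigma$. These figures ignore the small spectator terms from $O_{1,2}$ that are contained both in the predictions and in $\delta_K$.
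\end{enumerate}

The bound can also be tested, because it limits strong phases that heavy NP cannot produce. The approximate formula of ref.~\cite{ACS} can be written as $S_7\simeq0.053\,\sqrt{q^2/\text{GeV}^2}\;\text{Im}(\delta_--\delta_+-\delta_0)$. With table~\ref{tab:bounds}, it gives $|S_7|\lesssim0.15$ at $3.5$~GeV$^2$. The present hint of $S_7\approx-0.1$ to $-0.15$~\cite{LHCb25,ACS} is at the edge of this range. If it is confirmed, imaginary parts would use up much of the allowed $|\delta_i|$ and leave less room for real parts. A clearly larger value would show that $\kappa$ exceeds one.

\section{Summary and Outlook}

The part of the charm loop in $B\to K^{(*)}\ell^+\ell^-$ that goes beyond perturbation theory obeys the exact inequality~\eqref{eq:bound}. We have calculated its right-hand side at leading order in the heavy quark expansion. At low $q^2$, a hadronic shift of $C_9$ common to $B\to K$ and $B\to K^*$ is limited to $0.23$, about a quarter of the shift preferred by the data. To our knowledge, this is the first bound on the complete charm-loop remainder at physical $q^2$ that is well below the observed effect and uses neither a hadronic model nor an analytic continuation.

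The charm-loop explanation left open in ref.~\cite{AS} thus requires the inclusive expansion to fail by about an order of magnitude. This does not by itself establish NP, since local form factors, CKM elements and the measurements have uncertainties of their own. The following steps would sharpen the result.
\begin{itemize}
\item Imposing eq.~\eqref{eq:bound} in global fits, with $\kappa$ as a nuisance parameter, in place of ad hoc ranges for the hadronic terms.
\item Calculating $W_\lambda$ at $O(\alpha_s^2)$, which would reduce the dependence on the scale and on the definition of $m_c$.
\item Determining $\langle B^2\rangle$ and $\langle E^2\rangle$ from semileptonic moments or on the lattice, and resumming the soft term to reach higher $q^2$.
\item Measuring $S_7$ more precisely, as a direct check of the size of the remainder.
\end{itemize}

\end{document}
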